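\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\renewcommand{\mod}{\operatorname{\mathsf{mod}}}
\newcommand{\Sub}{\operatorname{\mathsf{Sub}}}
\newcommand{\USub}{\operatorname{\underline{\mathsf{Sub}}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\uEnd}{\operatorname{\underline{End}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rad}{\operatorname{rad}}
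\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\uA}{\underline{A}}
\newcommand{\La}{\Lambda}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title[Silting and tilting for preprojective algebras]
{A short proof of the silting and tilting theorems for preprojective algebras and Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi(w)$ be the quotient of a preprojective algebra defined by a Coxeter group element $w$.
Kimura proved that every reduced expression of $w$ yields a silting object in the graded stable category of $\Pi(w)$, and that this object is tilting when the expression is $c$-starting or $c$-ending.
We derive these results, with the bound on global dimension and the comparison with cluster categories, from one four-term resolution of the simple modules.
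The proof uses no cluster tilting theory, no Serre duality and no description of the quiver of an endomorphism algebra.
\end{abstract}
\maketitle

\section{Introduction}

Preprojective algebras are one of the main sources of $2$-Calabi-Yau triangulated categories.
Let $\Pi$ be the preprojective algebra of a finite acyclic quiver $Q$.
To an element $w$ of the Coxeter group $W_Q$, Buan-Iyama-Reiten-Scott \cite{BIRSc} attached a finite dimensional quotient $\Pi(w)$ of $\Pi$ and a $2$-Calabi-Yau category $\USub\Pi(w)$.
Each reduced expression $\bw$ of $w$ gives a cluster tilting object $M(\bw)$ in it.
Amiot-Reiten-Todorov \cite{ART} identified this category with Amiot's cluster category \cite{Am} of an algebra $A(\bw)$.

The orientation of $Q$ makes $\Pi(w)$ a graded algebra and $M(\bw)$ a graded module.
The purpose of this paper is to give a simpler proof of the following three results of Kimura \cite[Theorems 1.1--1.3]{Ki} on the graded stable category $\USub^{\Z}\Pi(w)$.

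\begin{theorem}[Theorem \ref{silting}]\label{intro1}
For every reduced expression $\bw$ of $w\in W_Q$, the object $M(\bw)$ of $\USub^{\Z}\Pi(w)$ is silting.
\end{theorem}

\begin{theorem}[Theorem \ref{tilting}]\label{intro2}
Suppose that $\bw$ is $c$-starting or $c$-ending on $\supp(w)$ (see Definition \ref{startend}). Then
\begin{itemize}
\item[(a)] $M(\bw)$ is a tilting object of $\USub^{\Z}\Pi(w)$,
\item[(b)] $\uEnd^{\Z}(M(\bw))$ has global dimension at most two,
\item[(c)] $\USub^{\Z}\Pi(w)$ is triangle equivalent to $\Db(\mod\uEnd^{\Z}(M(\bw)))$.
\end{itemize}
\end{theorem}

\begin{theorem}[Lemma \ref{stableend} and Theorem \ref{comparison}]\label{intro3}
Suppose that $\bw$ is $c$-ending on $\supp(w)$.
Then $\uEnd^{\Z}(M(\bw))=A(\bw)$, and the equivalence $G$ of \cite{ART} lifts to a triangle equivalence $\Phi$, in the sense that the square
\[\xymatrix{
\Db(\mod A(\bw))\ar[r]^{\Phi}\ar[d]_{\pi}&\USub^{\Z}\Pi(w)\ar[d]^{\rm Forget}\\
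\mathsf{C}(A(\bw))\ar[r]^{G}&\USub\Pi(w)
}\]
commutes up to isomorphism.
Here $\pi$ is the canonical functor to the cluster category.
\end{theorem}

The central point is that $M=M(\bw)$ generates the category.
The proof in \cite{Ki} first constructs a Serre functor and shows that the degree shifts of $M$ form a cluster tilting subcategory.
It then runs an induction along the Auslander-Reiten $4$-angles of Iyama-Yoshino \cite{IY}, whose terms are found from the quiver of $\uEnd(M)$ determined in \cite{BIRSc,BIRSm}.

We replace all of these ingredients by the following observation.
Each occurrence of a letter $s_u$ in $\bw$ gives a resolution of length at most two of the same simple module $S_u$, with terms in $\add(M\oplus M(-1))$.
At the first occurrence the left end term is zero, and at the last occurrence the right end term is projective.
Comparing these resolutions produces every graded simple module from $M$ and the projectives.
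The same resolutions give a recursion for the morphisms between summands of $M$, from which Theorems \ref{intro2} and \ref{intro3} follow.
From \cite{BIRSc} we take only the basic facts in Proposition \ref{basic}.
The theorem of \cite{ART} is needed only because $G$ occurs in the statement of Theorem \ref{intro3}.

Several of the ideas have earlier sources.
Our resolution comes from tensoring the projective resolution of $S_u$ with a quotient of $\Pi$.
This is a known device, and no novelty is claimed for it; see \cite[Section 2.3]{AIRT} and the study of $\End(M)$ in \cite{BIRSc,BIRSm}.
Induction on degree shifts, the degree arguments and the outline of Section \ref{sec:art} follow \cite{Ki}.
Proving generation through the simple modules is familiar from the work of Yamaura \cite{Ya}.
Lu-Zhu \cite{LZ} and Kimura-Minamoto-Yamaura \cite{KMY} extended Yamaura's construction to a silting object for a class of algebras containing $\Pi(w)$.
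That object consists of truncations of the algebra and does not depend on $\bw$.
Hanihara-Iyama \cite{HI} obtain tilting objects from cluster tilting modules over symmetric orders.

Section \ref{sec:pre} fixes notation and lists the results we quote.
Sections \ref{sec:silt}, \ref{sec:tilt} and \ref{sec:art} prove Theorems \ref{intro1}, \ref{intro2} and \ref{intro3}, respectively.

We work with left modules over algebras over an algebraically closed field $K$.
For both morphisms and arrows, $fg$ means $f$ followed by $g$.
The shift of a graded module is given by $X(d)_i=X_{d+i}$.
We write $\mod^{\Z}$ for finitely generated graded modules, and $\Hom^{\Z}(X,Y)$ and $\Ext^n(X,Y)_0$ for morphisms and extensions in the category of graded modules.
The summands of finite direct sums of copies of $X$ form $\add X$.

\section{Preliminary}\label{sec:pre}

\subsection{Preprojective algebras and reduced expressions}
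The double $\overline{Q}$ of $Q$ has an additional arrow $\alpha^*:v\to u$ for each arrow $\alpha:u\to v$ of $Q$.
Put $\alpha^{**}=\alpha$, $\deg\alpha=0$ and $\deg\alpha^*=1$. Then
\[\Pi=K\overline{Q}\Big/\Big\langle\sum_{\alpha\in Q_1}(\alpha\alpha^*-\alpha^*\alpha)\Big\rangle\]
is graded with $\Pi_0=KQ$.
For a vertex $u$, let $I_u=\Pi(1-e_u)\Pi$, and let $S_u=\Pi/I_u$ be the simple module at $u$, in degree zero.
The group $W_Q$ is generated by involutions $s_u$ for $u\in Q_0$, subject to $(s_us_v)^2=1$ when $u\ne v$ are joined by no arrow and $(s_us_v)^3=1$ when they are joined by exactly one.

Fix a reduced (that is, shortest) expression $\bw=s_{u_1}\cdots s_{u_l}$ of $w\neq1$, and put
\[J_j=I_{u_1}\cdots I_{u_j},\qquad P^j_v=(\Pi/J_j)e_v,\qquad \La=\Pi(w)=\Pi/J_l,\]
\[M^j=P^j_{u_j},\qquad R^j=\rad M^j=I_{u_j}e_{u_j}/J_je_{u_j},\qquad M=M(\bw)=\bigoplus_{j=1}^lM^j,\]
where $J_0=\Pi$.
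We call $u_j$ the \emph{type} of the index $j$.
For $u\in\supp(w)=\{u_1,\dots,u_l\}$, let $m_u$ be the first and $p_u$ the last index of type $u$.
Let $F=\{p_u\mid u\in\supp(w)\}$.

Since $I_ue_v=\Pi e_v$ for $v\ne u$, we have
\begin{equation}\label{constant}
P^j_v=P^{j-1}_v\quad\text{for }v\ne u_j.
\end{equation}
Thus $P^j_v=M^k$ for the largest index $k\le j$ of type $v$, and $P^j_v=0$ if there is no such index.
In particular $\La=\bigoplus_{j\in F}M^j$.
Since $M$ is generated in degree zero,
\begin{equation}\label{degree}
\Hom^{\Z}(M,X)=0\quad\text{whenever }X_0=0.
\end{equation}

Adjoin to $Q$ a new source with two arrows to every old vertex.
The new idempotent lies in every $J_j$, so the graded algebras $\Pi/J_j$ do not change (cf.\ \cite[Lemma 2.1]{AIRT}).
We may therefore assume that $Q$ is connected and not Dynkin.
Then $S_u$ has the standard projective resolution \cite[Section 8]{GLS}
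\begin{equation}\label{koszul}
0\to\Pi e_u(-1)\to\bigoplus_{(\beta:v\to u)\in\overline{Q}_1}\Pi e_v(-\deg\beta)\to\Pi e_u\to S_u\to0,
\end{equation}
with maps $x\mapsto((-1)^{\deg\beta}x\beta^*)_\beta$ and $(x_\beta)_\beta\mapsto\sum x_\beta\beta$.

\begin{proposition}[\cite{BIRSc}]\label{basic}
\leavevmode
\begin{itemize}
\item[(a)] $\La$ is finite dimensional and has injective dimension at most one on each side. The module $M$ embeds in a free $\La$-module.
\item[(b)] $\Ext^1_\Pi(M,M)=0$, and hence $\Ext^1_\La(M,M)=0$.
\item[(c)] $J_j\ne J_{j-1}$ and $\Tor_2^\Pi(\Pi/J_{j-1},S_{u_j})=0$ for $1\le j\le l$.
\end{itemize}
\end{proposition}

For (a) and (b), see \cite[Section III.2]{BIRSc}, in particular Lemma III.2.1 and Proposition III.2.2.
For (c), see \cite[Section III.1]{BIRSc} or \cite[Propositions 1.1 and 2.2]{AIRT}, where the vanishing is expressed through $\Tor_1$ of the ideal.
These papers use the completion of $\Pi$.
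This makes no difference here: $J_j$ contains all paths of length at least $j$, extensions of nilpotent modules are nilpotent, and \eqref{koszul} computes $\Tor_2$ in both settings.

\subsection{The graded stable category}
Let $\Sub^{\Z}\La$ consist of the graded submodules of finitely generated graded projective $\La$-modules.
It contains $M$, as one sees by splitting an embedding into its homogeneous components.
By Proposition \ref{basic}(a) it is a Frobenius category.
Its stable category $\USub^{\Z}\La$ is triangulated and Krull-Schmidt, and we denote its morphism spaces by $\uHom^{\Z}$.
For $n\ge1$ we have
\[\uHom^{\Z}(X,Y[n])=\Ext^n_\La(X,Y)_0,\qquad Y[-n]=\Omega^nY,\]
where $\Omega Y$ is the kernel of a graded projective cover over $\La$.

By Buchweitz's theorem \cite{Bu}, the canonical functor $\Sub^{\Z}\La\to\USub^{\Z}\La$ extends to a triangle functor
\[\rho^{\Z}:\Db(\mod^{\Z}\La)\to\USub^{\Z}\La,\]
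which identifies the target with the quotient by the perfect complexes.
The ungraded version is denoted by $\rho:\Db(\mod\La)\to\USub\La$.
These two functors are compatible with forgetting the grading.

\subsection{Silting and tilting objects}
For an object $X$ of a triangulated category $\mathcal{T}$, let $\thick X$ be the closure of $X$ under shifts, cones and direct summands.
Suppose that $\thick X=\mathcal{T}$.
Then $X$ is \emph{silting} if $\Hom(X,X[n])=0$ for all $n>0$, and \emph{tilting} if this holds for all $n\ne0$.

\begin{theorem}[{\cite[4.3]{Ke}}]\label{keller}
Let $X$ be a tilting object in a Krull-Schmidt stable category $\mathcal{T}$ of a Frobenius category.
Then $\mathcal{T}$ is triangle equivalent to $\mathsf{K}^{\rm b}(\operatorname{proj}\End_{\mathcal{T}}(X))$.
\end{theorem}

\section{The silting object $M(\bw)$}\label{sec:silt}

In this section we construct the resolutions of the simple modules and prove Theorem \ref{intro1}.

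\subsection{Resolutions of simple modules}

\begin{lemma}\label{key}
Let $j$ be an index of type $u$, and put
\[B^j=\bigoplus_{(v\to u)\in Q_1}P^j_v\ \oplus\bigoplus_{(u\to v)\in Q_1}P^j_v(-1).\]
There is an exact sequence $0\to P^{j-1}_u(-1)\to B^j\to R^j\to0$ of graded $\La$-modules, and hence an exact sequence
\begin{equation}\label{four}
0\to P^{j-1}_u(-1)\to B^j\to M^j\to S_u\to0.
\end{equation}
\end{lemma}

\begin{proof}
The two left terms of \eqref{koszul} resolve $I_ue_u$.
Apply $(\Pi/J_{j-1})\otimes_\Pi-$ to this short exact sequence.
It remains exact, because
\[\Tor_1^\Pi(\Pi/J_{j-1},I_ue_u)\simeq\Tor_2^\Pi(\Pi/J_{j-1},S_u)=0.\]
The left term becomes $P^{j-1}_u(-1)$.
The middle term becomes $B^j$ by \eqref{constant}, as $Q$ has no loops.
The right term becomes $I_ue_u/J_{j-1}I_ue_u=R^j$.
\end{proof}

\begin{example}
Let $Q$ have arrows $1\to2$, $2\to3$ and $1\to3$, and let $\bw=s_3s_2s_1s_2s_3s_2$.
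The three occurrences of $s_2$ give
\begin{gather*}
0\to0\to M^1(-1)\to M^2\to S_2\to0,\\
0\to M^2(-1)\to M^3\oplus M^1(-1)\to M^4\to S_2\to0,\\
0\to M^4(-1)\to M^3\oplus M^5(-1)\to M^6\to S_2\to0.
\end{gather*}
The first sequence has left term zero, and in the last one $M^6$ is projective.
\end{example}

\subsection{Generation and positive extensions}

\begin{proposition}\label{generation}
We have $\thick M=\USub^{\Z}\La$.
\end{proposition}

\begin{proof}
Let $\cC$ be the class of $X\in\mod^{\Z}\La$ with $\rho^{\Z}(X)\in\thick M$.
It contains $M$ and all graded projectives, and is closed under direct summands.
If all terms but one of a finite exact sequence lie in $\cC$, then so does the remaining term.
Hence it suffices to show that $\cC$ contains all graded simple $\La$-modules.

Label $\supp(w)$ by $1,\dots,r$ so that $v>u$ for every arrow $v\to u$ of $Q$ between these vertices.
Write each integer as $t=u+dr$ with $1\le u\le r$ and $d\in\Z$, and put
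\[N_t=\bigoplus_{j\text{ of type }u}M^j(-d).\]
For each $j$ of type $u$, shifting \eqref{four} gives
\begin{equation}\label{shifted}
0\to P^{j-1}_u(-d-1)\to B^j(-d)\to M^j(-d)\to S_u(-d)\to0.
\end{equation}
The first term lies in $\add N_{t+r}$ and the third in $\add N_t$.
By the choice of labels, the second is a sum of summands of $N_{v+dr}$ with $v>u$ and of $N_{v+(d+1)r}$ with $v<u$.
So it lies in $\add(N_{t+1}\oplus\dots\oplus N_{t+r-1})$.

Suppose that $N_t,\dots,N_{t+r-1}\in\cC$.
For $j=m_u$ the first term of \eqref{shifted} is zero, so $S_u(-d)\in\cC$.
Now \eqref{shifted} gives $P^{j-1}_u(-d-1)\in\cC$ for all $j$ of type $u$.
The direct sum of these modules and the projective module $M^{p_u}(-d-1)$ is $N_{t+r}$.
Thus $N_{t+r}\in\cC$.

Suppose instead that $N_{t+1},\dots,N_{t+r}\in\cC$.
For $j=p_u$ the third term of \eqref{shifted} is projective, so $S_u(-d)\in\cC$.
Now \eqref{shifted} gives $M^j(-d)\in\cC$ for all $j$ of type $u$.
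Thus $N_t\in\cC$.

Starting from $N_1\oplus\dots\oplus N_r=M$, these two steps give $N_t\in\cC$ for all $t\in\Z$.
The first step then shows that every $S_u(-d)$ lies in $\cC$.
\end{proof}

\begin{lemma}\label{positive}
If $X\in\mod^{\Z}\La$ is concentrated in degrees $\ge0$, then $\Ext^n_\La(X,M)_0=0$ for all $n\ge2$.
\end{lemma}

\begin{proof}
The syzygies of $X$ satisfy the same hypothesis, so we may take $n=2$.
By \eqref{koszul}, the space $\Ext^2_\Pi(S_u(-d),M)_0$ is the cokernel of
\[\bigoplus_{\beta:v\to u}e_vM_{d+\deg\beta}\to e_uM_{d+1},\qquad(y_\beta)_\beta\mapsto\sum(-1)^{\deg\beta}\beta^*y_\beta.\]
This cokernel is $e_u(M/\rad M)_{d+1}$, which is zero for $d\ge0$.
Induction on length gives $\Ext^2_\Pi(X,M)_0=0$.
A projective cover $P\to X$ over $\La$ yields an exact sequence
\[\Ext^1_\Pi(P,M)_0\to\Ext^1_\Pi(\Omega X,M)_0\to\Ext^2_\Pi(X,M)_0=0.\]
The left term vanishes by Proposition \ref{basic}(b), since $\La$ is a summand of $M$.
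So the middle term vanishes, and with it the subspace $\Ext^1_\La(\Omega X,M)_0\simeq\Ext^2_\La(X,M)_0$.
\end{proof}

\begin{theorem}\label{silting}
$M$ is a silting object of $\USub^{\Z}\La$.
\end{theorem}

\begin{proof}
It generates by Proposition \ref{generation}.
The space $\uHom^{\Z}(M,M[n])$ vanishes for $n=1$ by Proposition \ref{basic}(b), and for $n\ge2$ by Lemma \ref{positive}.
\end{proof}

\section{The tilting property of $M(\bw)$}\label{sec:tilt}

In this section we prove Theorem \ref{intro2}.
Two lemmas describe the morphisms between the summands of $M$ recursively.

\begin{lemma}\label{recursion}
Let $H$ be either $\Hom^{\Z}(M,-)$ or $\uHom^{\Z}(M,-)$.
For $j$ of type $u$, the map $B^j\to R^j$ induces an isomorphism
\[\bigoplus_{(v\to u)\in Q_1}H(P^j_v)\simeq H(R^j).\]
The same holds with a direct summand of $M$ in the first argument.
\end{lemma}

\begin{proof}
Apply $H$ to the short exact sequence of Lemma \ref{key}.
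By \eqref{degree}, $H$ vanishes on $\add M(-1)$.
By Proposition \ref{basic}(b), $\Ext^1_\La(M,P^{j-1}_u(-1))_0=0$.
\end{proof}

\begin{lemma}\label{top}
If $u_i=u_j$ and $i\ge j$, then $\Hom^{\Z}(M^i,M^j)$ is spanned by the canonical surjection.
In all other cases it equals $\Hom^{\Z}(M^i,R^j)$, and it is zero if $u_i=u_j$ and $i<j$.
\end{lemma}

\begin{proof}
A morphism is determined by the image of $e_{u_i}$ in $e_{u_i}(M^j)_0$.
If $u_i\ne u_j$, this space lies in $R^j$.
If $u_i=u_j=u$, it is $Ke_u$, because $Q$ is acyclic.
Finally, $e_u\mapsto e_u$ defines a morphism exactly when $J_ie_u\subset J_je_u$.
By Proposition \ref{basic}(c) and \eqref{constant}, this means $i\ge j$.
\end{proof}

\begin{proposition}\label{gldim}
If $\uHom^{\Z}(M,M[-1])=0$, then $\uEnd^{\Z}(M)$ has global dimension at most two.
\end{proposition}

\begin{proof}
Put $H=\uHom^{\Z}(M,-)$.
Every indecomposable projective $\uEnd^{\Z}(M)$-module has the form $H(M^j)\neq0$ with $j\notin F$.
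Let $k$ be the next index after $j$ of the same type.
The preimage of $R^j$ under the surjection $M^k\to M^j$ is $R^k$, so there is an exact sequence
\[0\to R^k\to M^k\oplus R^j\xrightarrow{f}M^j\to0\]
in $\Sub^{\Z}\La$.
Since $H(M^j[-1])=0$, we obtain an exact sequence
\[0\to H(R^k)\to H(M^k)\oplus H(R^j)\xrightarrow{H(f)}H(M^j).\]
Its terms are projective by Lemma \ref{recursion}.
By Lemma \ref{top}, every morphism $M^i\to M^j$ with $i\ne j$ factors through $f$, while $\End^{\Z}(M^j)=K$ and $\Hom^{\Z}(M^j,M^k\oplus R^j)=0$.
So the cokernel of $H(f)$ is one dimensional, and is therefore the top of $H(M^j)$.
Thus every simple module has projective dimension at most two.
\end{proof}

It remains to treat negative extensions.
Let $Q_w$ be the full subquiver of $Q$ on $\supp(w)$, so that $\La_0$ is a quotient of $KQ_w$.

\begin{definition}[\cite{Ki}]\label{startend}
Let $V\subset\supp(w)$.
We call $\bw$ \emph{$c$-starting on $V$} if $m_v<m_u$ for all arrows $v\to u$ of $Q$ with $u,v\in V$, and \emph{$c$-ending on $V$} if $p_v<p_u$ for all such arrows.
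We call $V$ \emph{convex} if no path in $Q_w$ with both ends in $V$ leaves $V$.
\end{definition}

Theorems \ref{intro2} and \ref{intro3} need the next lemma only for $V=\supp(w)$.

\begin{lemma}\label{negative}
Let $V$ be convex and $a,u\in V$.
\begin{itemize}
\item[(a)] If $\bw$ is $c$-starting on $V$, then $e_a(\Omega M^j)_0=0$ for all $j$ of type $u$.
\item[(b)] If $\bw$ is $c$-ending on $V$, then $\Hom^{\Z}(M^i,\La e_u)=0$ for all $i\notin F$ of type $a$.
\end{itemize}
\end{lemma}

\begin{proof}
We fix $a$ and use induction on $u$ along the arrows of $Q$.
If $v\to u$ is an arrow with $v\notin V$, then $Q_w$ has no path from $a$ to $v$, so $e_a(P^j_v)_0=0$ for all $j$.
Hence only arrows starting in $V$ contribute when Lemma \ref{recursion} is applied to a summand $M^i$ with $i$ of type $a$.

(a) Let $q(u)$ be the number of paths from $a$ to $u$ in $Q_w$.
We show that $\dim e_a(M^j)_0=q(u)$ for all $j$ of type $u$.
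For an arrow $v\to u$ with $v\in V$ we have $m_v<m_u\le j$, so $P^j_v=M^k$ for some $k$ of type $v$.
Lemma \ref{recursion}, applied to the summand $\La e_a$, and induction give
\[\dim e_a(M^j)_0=\delta_{au}+\dim e_a(R^j)_0=\delta_{au}+\sum_{v\to u,\ v\in V}q(v)=q(u).\]
Since $\dim e_a\La_0e_u\le q(u)$, the surjection $e_a\La_0e_u\to e_a(M^j)_0$ is injective.
Its kernel is $e_a(\Omega M^j)_0$.

(b) Put $j=p_u$, so that $M^j=\La e_u$.
For an arrow $v\to u$ with $v\in V$ we have $p_v<j$, so $P^j_v=\La e_v$.
Since $a\ne u$ or $i<j$, Lemmas \ref{top} and \ref{recursion} and induction give
\[\Hom^{\Z}(M^i,\La e_u)=\Hom^{\Z}(M^i,R^j)\simeq\bigoplus_{v\to u,\ v\in V}\Hom^{\Z}(M^i,\La e_v)=0.\qedhere\]
\end{proof}

\begin{theorem}\label{tilting}
Let $\bw$ be $c$-starting or $c$-ending on $\supp(w)$.
Then $M$ is a tilting object, $\uEnd^{\Z}(M)$ has global dimension at most two, and there is a triangle equivalence $\USub^{\Z}\La\simeq\Db(\mod\uEnd^{\Z}(M))$.
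\end{theorem}

\begin{proof}
By Theorem \ref{silting}, Proposition \ref{gldim} and Theorem \ref{keller}, it suffices to show that $\uHom^{\Z}(M,\Omega^nM)=0$ for all $n\ge1$.

In the $c$-starting case, $\Omega M$ is concentrated in degrees $\ge1$ by Lemma \ref{negative}(a).
The same then holds for $\Omega^nM$, and \eqref{degree} applies.

In the $c$-ending case, let $i\notin F$.
By Lemma \ref{negative}(b) and \eqref{degree}, $\Hom^{\Z}(M^i,\La(-d))=0$ for all $d\ge0$.
Since $\Omega^nM$ embeds in a direct sum of such modules $\La(-d)$, we get $\Hom^{\Z}(M^i,\Omega^nM)=0$.
The remaining summands of $M$ are projective.
\end{proof}

The same lemma covers Kimura's more general condition $(\diamondsuit)$.

\begin{theorem}[{\cite[Theorem 4.9]{Ki}}]
Suppose that $\La_0$ has global dimension at most one.
Suppose also that, for all $i,j\notin F$, the vertices $u_i$ and $u_j$ lie in a convex set on which $\bw$ is $c$-starting or $c$-ending.
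Then the conclusions of Theorem \ref{tilting} hold.
\end{theorem}

\begin{proof}
Either part of Lemma \ref{negative} gives $\Hom^{\Z}(M^i,\Omega M^j)=0$ for $i,j\notin F$.
The degree zero part of the minimal graded projective resolution of $M$ is a minimal projective resolution of $M_0$ over $\La_0$.
Hence $(\Omega^nM)_0=0$ for $n\ge2$, and \eqref{degree} applies.
Thus $\uHom^{\Z}(M,\Omega^nM)=0$ for all $n\ge1$, and we conclude as before.
\end{proof}

\section{Comparison with the equivalence of Amiot-Reiten-Todorov}\label{sec:art}

Let $A=\End^{\Z}(M)$, placed in degree zero, so that $M$ is a graded $(\La,A)$-bimodule.
Let $e\in A$ be the projection onto $\bigoplus_{j\in F}M^j$, so that $Me=\La$.
The algebra of \cite{ART} is
\[A(\bw)=\uA=A/AeA.\]
We regard complexes of $\uA$-modules as complexes of $A$-modules by restriction.

\begin{lemma}\label{stableend}
We have $\uA=\uEnd^{\Z}(M)$.
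\end{lemma}

\begin{proof}
The ideal $AeA$ consists of the endomorphisms factoring through $\add\La$.
An endomorphism factoring through any graded projective also factors through the surjection $\bigoplus_j\La e_{u_j}\to M$, so it lies in $AeA$.
\end{proof}

Let $\pi:\Db(\mod\uA)\to\mathsf{C}(\uA)$ be the canonical functor to the cluster category \cite{Am}.
The equivalence to be lifted is the following one.

\begin{theorem}[{\cite[Theorems 3.1 and 4.4]{ART}}]\label{art}
If $\bw$ is $c$-ending on $\supp(w)$, there is a triangle equivalence $G:\mathsf{C}(\uA)\to\USub\La$ such that $G\circ\pi\simeq\rho\circ(M\otimes^{\bf L}_A-)$.
\end{theorem}

\begin{theorem}\label{comparison}
If $\bw$ is $c$-ending on $\supp(w)$, then
\[\Phi=\rho^{\Z}\circ(M\otimes^{\bf L}_A-):\Db(\mod\uA)\to\USub^{\Z}\La\]
is a triangle equivalence, and ${\rm Forget}\circ\Phi\simeq G\circ\pi$.
\end{theorem}

\begin{proof}
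Lemma \ref{negative}(b) says that $(1-e)Ae=0$.
Hence the left $A$-modules $Ae$ and $AeA$ are modules over $A/A(1-e)A\simeq eAe\simeq\La_0$, and $Ae=eAe$ is free of rank one over this algebra.
As a quotient of the path algebra of an acyclic quiver, $\La_0$ has finite global dimension.
So $AeA$ has a finite resolution by modules in $\add Ae$.
Since $M\otimes_AAe=\La$, the complex $M\otimes^{\bf L}_AAeA$ is perfect.

Apply $M\otimes^{\bf L}_A-$ to $0\to AeA\to A\to\uA\to0$.
We see that $M\otimes^{\bf L}_A\uA$ is bounded.
Since $\Db(\mod\uA)=\thick\uA$ by Theorem \ref{tilting} and Lemma \ref{stableend}, the functor $\Phi$ is well defined.
We also see that $A\to\uA$ induces an isomorphism $M\simeq\Phi(\uA)$ in $\USub^{\Z}\La$.
The map $A\to\uA$ commutes with right multiplication by elements of $A$.
Therefore the map $\uA=\End(\uA)\to\uEnd^{\Z}(M)$ induced by $\Phi$ is the identification of Lemma \ref{stableend}.

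Both $\uA$ and $M$ are tilting, so $\Phi$ is bijective on $\Hom(\uA,\uA[n])$ for all $n\in\Z$.
By the five lemma, $\Phi$ is fully faithful on $\thick\uA$.
Idempotents split in $\Db(\mod\uA)$, so the essential image of $\Phi$ is a thick subcategory.
It contains $M$, and hence is all of $\USub^{\Z}\La$ by Proposition \ref{generation}.
Finally, Theorem \ref{art} gives
\[{\rm Forget}\circ\Phi\simeq\rho\circ(M\otimes^{\bf L}_A-)\simeq G\circ\pi.\qedhere\]
\end{proof}

\end{document}
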